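\documentclass[letterpaper, 11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, cite, mathtools, url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\newtheorem*{algorithm*}{Algorithm}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cP}{{\cal P}}
\newcommand{\val}{{\mathrm{val}}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Warm-Starting Weighted Matching in General Graphs\\ from Predicted Vertex Duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimum-weight perfect matching problem when a possibly inaccurate prediction of the optimal dual variables is supplied with the input.

For bipartite graphs, Dinitz, Im, Lavastida, Moseley, and Vassilvitskii (2021) showed that such a prediction speeds up the Hungarian method. Sakaue and Oki (2022) obtained the bound $\mathrm{O}((\eta+1) m\sqrt n)$, where $\eta$ is the $\ell_\infty$-error of the prediction. These results do not cover general graphs, where the dual problem has an additional variable for every odd vertex set.

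We solve the problem for general graphs, using a prediction of one number per vertex and no information about blossoms. Our algorithm always returns an optimal matching. It runs in $\mathrm{O}((\eta+1)m\sqrt n)$ time deterministically, or in $(\eta+1)m^{1+o(1)}$ expected time. More precisely, we reduce the problem to maximum-weight matching with weights $\mathrm{O}(\eta+1)$, which is also a special case of it. The reduction rests on a stability property: two dual solutions with nearby vertex variables have exactly the same deep blossoms. As a consequence, distances from one vertex of an undirected graph with negative edges and no negative cycle can be computed exactly in $(\eta+1)m^{1+o(1)}$ expected time from estimates with additive error $\eta$.
\end{abstract}

\section{Introduction}
Finding a perfect matching of minimum weight is one of the central problems of combinatorial optimization. Edmonds~\cite{Edmonds} solved it in polynomial time by his blossom algorithm. For a graph with $n$ vertices, $m$ edges, and integer weights of magnitude at most $W$, the best scaling algorithm is due to Duan, Pettie, and Su~\cite{DPS} and takes $\mathrm{O}(m\sqrt n\log(nW))$ time. Almost-linear time has been achieved for weighted bipartite graphs~\cite{CKLPPS} and, very recently, for unweighted general graphs~\cite{OpenAI}, but not for weighted general graphs.

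When similar instances are solved repeatedly, it is natural to start from a dual solution learned from the earlier ones. Dinitz, Im, Lavastida, Moseley, and Vassilvitskii~\cite{DILMV} analyzed such warm starts for bipartite matching, and proved a time bound of $\mathrm{O}(m\sqrt n)$ per unit of $\ell_1$-error of the prediction. Chen, Silwal, Vakilian, and Zhang~\cite{CSVZ} improved this bound and also treated directed shortest paths with negative lengths. Sakaue and Oki~\cite{SO22} asked which problems can be warm-started in this way. They gave an answer for problems with an L-convex formulation, and thereby replaced the $\ell_1$-error for bipartite matching by the $\ell_\infty$-error, which can be measured from the nearest optimal dual solution~\cite{SO23}.

To our knowledge, the case of general graphs has remained open. Here a dual solution consists of a vector $p\in\RR^V$ together with values $z(B)\ge0$ for the odd vertex sets $B$, subject to
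\[
 w(e)+p(u)+p(v)+\sum_{B\supseteq\{u,v\}}z(B)\ \ge\ 0\qquad(e=\{u,v\}\in E).
\]
There are exponentially many variables $z(B)$. The blossom algorithm needs them to be supported on a laminar family of blossoms, each built from odd cycles of tight edges. This structure does not survive small errors, nor averaging over past instances. One may try to predict $p$ alone and let the algorithm rebuild $z$ from zero. However, blossoms can be nested to depth $\Theta(n)$, so this may take $\Theta(n)$ dual adjustments even when $p$ is exact.

\medskip
In this paper, we show that predicting $p$ alone is nevertheless sufficient. We measure the error from the set of \emph{Edmonds potentials} (Definition~\ref{def:pot}). This set contains the vertex part $p$ of every optimal dual solution that has the blossom structure just described. In a bipartite graph, it contains every optimal solution of the usual dual problem.

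Let $T(n,m)$ bound the time for finding a maximum-cardinality matching, where $T(n,m)/m$ is assumed to be non-decreasing in both arguments.

\begin{theorem}\label{thm:main}
Given a graph with integer weights that has a perfect matching, and a vector $\hat p\in\RR^V$, one can find a minimum-weight perfect matching in
\[
\mathrm{O}\bigl((\eta+1)\,(T(n,m)+m\log n)\bigr)
\]
time, where $\eta$ is the $\ell_\infty$-distance from $\hat p$ to the set of Edmonds potentials and need not be known. In particular, the problem is solved deterministically in $\mathrm{O}((\eta+1)m\sqrt n)$ time, and by a Las Vegas algorithm in $(\eta+1)m^{1+o(1)}$ expected time.
\end{theorem}

The deterministic bound extends that of~\cite{SO22,SO23} from bipartite graphs to all graphs. The randomized bound is polynomially better than that of~\cite{DPS} whenever $\eta\le n^{1/2-\Omega(1)}$. Neither bound depends on $W$ or on the nesting of the blossoms.

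Our starting point is a description of blossoms by thresholds. Call $w(e)+p(u)+p(v)$ the \emph{height} of an edge $e=\{u,v\}$. When $p$ is exact, the blossoms with positive dual value are connected components of subgraphs formed by the edges of at most a given height. Cygan, Gabow, and Sankowski~\cite{CGS} used this to recover blossoms from exact vertex values, and Seb\H{o}'s theorem on undirected distances~\cite{Sebo} has a similar form. With an inexact $p$, these components need not even have odd size.

We sweep a threshold $t$ upward through the predicted heights. At each stop we solve a maximum-weight matching problem in which an edge earns $t$ minus its height. We prove that the dual solution of this problem stays within $\mathrm{O}(\eta+1)$ of the unknown Edmonds potential. We then prove that two such nearby solutions agree on each blossom lying far enough below $t$, up to an additive constant. These blossoms can therefore be shrunk permanently, and shrinking does not increase the error. As a result, every edge takes part in only a constant number of subproblems, all with small weights.

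This yields the following more precise statement. Its second part shows that any improvement in the dependence on $\eta$ would carry over to matching with small weights.

\begin{theorem}\label{thm:red}
\begin{itemize}
\item[$(1)$] The problem in Theorem~$\ref{thm:main}$ is solved in $\mathrm{O}(\log(\eta+2))$ passes. Each pass takes $\mathrm{O}(m\log n)$ time apart from solving maximum-weight matching problems, with their blossom duals, that have integer weights $\mathrm{O}(\eta+1)$ and $\mathrm{O}(m)$ edges in total.
\item[$(2)$] Maximum-weight matching with weights in $\{1,\dots,W\}$ reduces in linear time to the problem in Theorem~$\ref{thm:main}$ with $\eta\le W$.
\end{itemize}
\end{theorem}

The sweep also corrects the prediction itself, which gives a result on shortest paths. Edge weights of an undirected graph are \emph{conservative} if no cycle has negative weight. Near-linear algorithms for directed graphs~\cite{BNW} do not apply to such weights, because a negative edge can be traversed back and forth. Shortest paths are instead computed via weighted matching (see~\cite{GS} and~\cite[Chapter~29]{Schrijver}).

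\begin{theorem}\label{thm:sssp}
Suppose that we are given a connected undirected graph with conservative integer weights, a vertex $v_0$, an integer $\eta\ge0$, and integer estimates of the distances from $v_0$ to all vertices, each with additive error at most $\eta$. Then the exact distances can be computed in $(\eta+1)m^{1+o(1)}$ expected time.
\end{theorem}

Our results have two limitations. They do not improve the worst-case bound for weighted matching without a prediction. Also, we make no claim about predictions that are close only to an optimal dual solution lacking the blossom structure.

Section~\ref{sec:pre} sets up the threshold description of dual solutions. Section~\ref{sec:deep} proves the stability of deep blossoms and justifies shrinking. Section~\ref{sec:alg} gives the algorithm and proves Theorems~\ref{thm:main} and~\ref{thm:red}, and Section~\ref{sec:sssp} proves Theorem~\ref{thm:sssp}.

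\section{Preliminaries}\label{sec:pre}
Let $G=(V,E)$ be an undirected graph with weights $w\in\ZZ^E$. The input graph is simple, but graphs obtained by shrinking may have parallel edges. Arithmetic operations on weights take constant time. For a matching $K$, let $V(K)$ be the set of vertices that it covers; $K$ \emph{misses} the other vertices. For $X\subseteq V$, let $\mu(X)$ be the minimum weight of a perfect matching of the subgraph induced by $X$. We write $X-v$ for $X\setminus\{v\}$, and $p(X)$ for $\sum_{v\in X}p(v)$.

A \emph{potential} is any vector $p\in\RR^V$. The \emph{height} of an edge $e=\{u,v\}$ is
\[
w^p(e)\coloneqq w(e)+p(u)+p(v).
\]
For $s\in\RR$, an \emph{$s$-cluster} of $p$, or a \emph{cluster at level $s$}, is the vertex set of a connected component of the spanning subgraph formed by the edges of height at most $s$. In particular, each single vertex is a cluster at all sufficiently low levels.

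A matching $K$ is \emph{tight at level $s$} if every $s$-cluster $X$ contains $\lfloor|X|/2\rfloor$ edges of $K$ of height at most $s$. It is \emph{$\sigma$-tight} if it is tight at every level $s<\sigma$ and all its edges have height at most $\sigma$.

\begin{definition}[Edmonds Potentials]\label{def:pot}
A potential is \emph{$\sigma$-critical} if every vertex is missed by some $\sigma$-tight matching. It is an \emph{Edmonds potential with top $\tau$} if it is $\tau$-critical and there is a $\tau$-tight perfect matching.
\end{definition}

Adding a constant to a potential only translates the levels, so it preserves the property of being an Edmonds potential. A $\sigma$-critical potential is $\sigma'$-critical for every $\sigma'\le\sigma$, as one sees by dropping the matching edges of height greater than $\sigma'$.

\begin{problem}[Perfect Matching with a Prediction]
\begin{description}
\setlength{\itemsep}{0mm}
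\item[]
\item[Input:] A graph $G=(V,E)$ having a perfect matching, weights $w\in\ZZ^E$, and a vector $\hat p\in\RR^V$.
\item[Goal:] Find a perfect matching of minimum weight, in time depending on $\eta\coloneqq\inf_p\|\hat p-p\|_\infty$, where $p$ ranges over the Edmonds potentials.
\end{description}
\end{problem}

Let $X$ be an $s$-cluster and let $v\in X$. An \emph{inner matching of $X-v$} is a perfect matching of $X-v$ that has $\lfloor|Y|/2\rfloor$ edges of height at most $r$ in every $r$-cluster $Y\subseteq X$ with $r\le s$. This notion depends only on the order of the heights of the edges inside $X$. Hence it is the same for two potentials that both have $X$ as a cluster and differ by a constant on $X$. We will often use the following immediate consequence of tightness:
\begin{equation}\label{eq:closed}
\begin{minipage}{0.85\textwidth}
If a $\sigma$-tight matching misses a vertex $v$ of a cluster $X$ at a level below $\sigma$, then it contains an inner matching of $X-v$. In particular, $|X|$ is odd and the matching has no edge leaving $X$.
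\end{minipage}
\end{equation}

For a matching $K$, define
\[
\val_{p,\sigma}(K)\coloneqq\sum_{e\in K}\bigl(\sigma-w^p(e)\bigr),
\]
and let $\lambda_{p,\sigma}(K)$ be the total length of the set of levels $s<\sigma$ at which $K$ is not tight. This set is a finite union of intervals of the form $[\alpha,\beta)$, so it is empty if its length is zero.

\begin{lemma}\label{lem:val}
For every potential $p$ and every $\sigma\in\RR$, the following hold.
\begin{itemize}
\setlength{\itemsep}{.5mm}
\item[$(1)$] If $M$ is $\sigma$-tight, then $\val_{p,\sigma}(K)\le\val_{p,\sigma}(M)-\lambda_{p,\sigma}(K)$ for every matching $K$.
\item[$(2)$] If some perfect matching is $\sigma$-tight, then a perfect matching has minimum weight if and only if it is $\sigma$-tight.
\item[$(3)$] Let $X\subseteq V$. Suppose that, for every $v\in X$, some $\sigma$-tight matching $M_v$ misses $v$ and contains a perfect matching of $X-v$. Then $p(v)-\mu(X-v)$ is constant over $v\in X$.
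\end{itemize}
\end{lemma}

\begin{proof}
$(1)$ Let $K_s$ be the set of edges of $K$ of height at most $s$. We have
\[
\val_{p,\sigma}(K)\le\sum_{e\in K}\max\{0,\sigma-w^p(e)\}=\int_{-\infty}^\sigma|K_s|\,ds,
\]
with equality exactly when all edges of $K$ have height at most $\sigma$, as is the case for $M$. For $s<\sigma$, the number $|M_s|$ is the sum of $\lfloor|X|/2\rfloor$ over the $s$-clusters $X$. Thus $|K_s|\le|M_s|$, and $|K_s|\le|M_s|-1$ if $K$ is not tight at level $s$.

$(2)$ On perfect matchings, $\val_{p,\sigma}(K)$ is a constant minus $w(K)$. By the proof of (1), the maximum of $\val_{p,\sigma}$ is attained exactly by the $\sigma$-tight matchings.

$(3)$ Each $M_v$ maximizes $\val_{p,\sigma}$ and has no edge leaving $X$. Hence its part outside $X$ has maximum value among the matchings of $G-X$, and its part inside $X$ is a minimum-weight perfect matching of $X-v$. Neither the total value nor the value of the outside part depends on $v$. The same is therefore true of the value of the inside part, which is $\sigma(|X|-1)/2-p(X)+p(v)-\mu(X-v)$.
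\end{proof}

We next relate these notions to the output of the blossom algorithm. A \emph{blossom family} is a laminar family $\Omega$ on $V$ that contains all singletons and has the following property. Each non-singleton member has an odd number, at least three, of children, and comes with \emph{cycle edges} joining these children in a cyclic order.

For $B\in\Omega$ and $v\in B$, the usual \emph{expansion} takes alternate cycle edges so as to avoid the child containing $v$, and recurses into the children. In $\mathrm{O}(|B|)$ time it produces a perfect matching of $B-v$ that has $(|B'|-1)/2$ edges inside each member $B'\subseteq B$.

\begin{definition}[Blossom Duals]\label{def:dual}
A \emph{blossom dual with top $\tau$} consists of a potential $p$, a blossom family $\Omega$, and values $z(B)\ge0$ on the non-singleton members of $\Omega$, such that
\begin{equation}\label{eq:dual}
w^p(e)\ \ge\ \tau-\sum_{B\supseteq e}z(B)\qquad(e\in E),
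\end{equation}
with equality for all cycle edges. A matching \emph{fits} it if the matching has $(|B|-1)/2$ edges inside each $B\in\Omega$ and all its edges satisfy~\eqref{eq:dual} with equality.
\end{definition}

\begin{lemma}\label{lem:dual}
For a blossom dual $(p,\Omega,z)$ with top $\tau$, every cluster at a level below $\tau$ is a member of $\Omega$, and its expansions are inner matchings. Moreover, $p$ is $\tau$-critical and every fitting matching is $\tau$-tight.
\end{lemma}

\begin{proof}
For a non-singleton $B\in\Omega$, let $\ell(B)\coloneqq\tau-\sum_{B'\supseteq B}z(B')$. This is non-decreasing under inclusion. Let $s<\tau$. By~\eqref{eq:dual}, an edge of height at most $s$ lies inside some $B$ with $\ell(B)\le s$. Conversely, such a set $B$ is connected by cycle edges of height at most $s$. Thus the non-singleton $s$-clusters are the maximal members with $\ell(B)\le s$.

An edge inside $B$ that satisfies~\eqref{eq:dual} with equality has height at most $\ell(B)$. This proves the assertions on expansions and on fitting matchings. Finally, by expanding all maximal members we obtain a fitting matching that misses any prescribed vertex.
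\end{proof}

The blossom algorithm~\cite{Edmonds} ends with a blossom dual and a fitting perfect matching. By Lemma~\ref{lem:dual}, the vector $p$ that it finds is an Edmonds potential.

Our subproblems ask for a matching, not necessarily perfect, that maximizes
\[
g_t(K)\coloneqq\sum_{e\in K}\bigl(t-w(e)\bigr).
\]
A \emph{$t$-solution} $(y,\Omega,z,N)$ is a blossom dual $(y,\Omega,z)$ with top $t$ and $y\ge0$, together with a fitting matching $N$ that covers every vertex $v$ with $y(v)>0$. These are Edmonds' optimality conditions for maximum-weight matching with weights $t-w(e)$. Since $g_t(K)=\val_{y,t}(K)+y(V(K))$, Lemmas~\ref{lem:val} and~\ref{lem:dual} give
\begin{equation}\label{eq:opt}
g_t(K)\ \le\ g_t(N)-y(V\setminus V(K))\qquad\text{for every matching }K.
\end{equation}
Edges with $w(e)\ge t$ satisfy~\eqref{eq:dual} automatically, so they can be ignored when computing a $t$-solution. Vertices that then become isolated receive $y(v)=0$.

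Huang and Kavitha~\cite{HK} and Pettie~\cite{Pettie} reduced matching with small weights to cardinality matching. We use Pettie's version, which maintains Edmonds' conditions.

\begin{lemma}[\cite{Pettie}]\label{lem:small}
Let $t$ and $W\ge1$ be integers with $t-w(e)\le W$ for all edges $e$. Then a $t$-solution can be computed in $\mathrm{O}(W\,(T(n,m)+m\log n))$ time, where isolated vertices are ignored.
\end{lemma}

We recall the procedure. Start from $y\equiv W/2$, the empty matching, and no blossoms, and repeat the following $W$ times.
\begin{itemize}
\setlength{\itemsep}{0mm}
\item Take the edges attaining equality in~\eqref{eq:dual} and contract the maximal blossoms. Augment the current matching to a maximum matching of this graph, by one cardinality computation.
\item Run Edmonds' search from all missed vertices. Decrease $y$ by $1/2$ on outer vertices and increase it by $1/2$ on inner vertices. Increase $z$ by $1$ on maximal outer blossoms and decrease it by $1$ on maximal inner blossoms.
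\item Dissolve maximal blossoms with $z=0$ as long as there are any.
\end{itemize}
Feasibility is preserved because $z$ stays integral and all outer vertices have the same value of $y$ modulo $1$. The missed vertices always have the smallest value of $y$, and this value is $0$ at the end.

\section{Deep Blossoms}\label{sec:deep}
The main lemma says that two nearby critical potentials have the same structure well below the top.

\begin{lemma}\label{lem:stable}
Let $p$ and $q$ be $\sigma$-critical potentials with $\|p-q\|_\infty\le\varepsilon$, and let $X$ be an $s$-cluster of $p$.
\begin{itemize}
\setlength{\itemsep}{.5mm}
\item[$(1)$] If $s<\sigma-4\varepsilon$, then $p-q$ takes a constant value $\kappa$ on $X$.
\item[$(2)$] If $s<\sigma-6\varepsilon$, then moreover $X$ is an $(s-2\kappa)$-cluster of $q$.
\end{itemize}
\end{lemma}

\begin{proof}
We omit the subscript $\sigma$.

$(1)$ Fix $v\in X$. Let $N$ and $M$ be matchings that miss $v$ and are $\sigma$-tight for $p$ and for $q$, respectively. By~\eqref{eq:closed}, $N$ contains a perfect matching of $X-v$. It suffices to prove the same for $M$. Indeed, as $v$ is arbitrary, Lemma~\ref{lem:val}(3) then applies to $X$ for both $p$ and $q$, and so $p-q$ is constant on $X$.

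Let $Q$ be a path or cycle component of $M\sd N$ that meets $X$. It does not contain $v$. Applying Lemma~\ref{lem:val}(1) to the matchings $N\sd Q$ and $M\sd Q$, we obtain
\begin{align*}
\lambda_p(N\sd Q)&\le\val_p(N\cap Q)-\val_p(M\cap Q),\\
0&\le\val_q(M\cap Q)-\val_q(N\cap Q).
\end{align*}
When these inequalities are added, the terms involving $w$ and $\sigma$ cancel. Hence
\begin{equation}\label{eq:lambda}
\lambda_p(N\sd Q)\ \le\ (q-p)\bigl(V(N\cap Q)\bigr)-(q-p)\bigl(V(M\cap Q)\bigr)\ \le\
\begin{cases}2\varepsilon&(Q\text{ is a path}),\\ 0&(Q\text{ is a cycle}).\end{cases}
\end{equation}

For $s\le r<\sigma$, let $X_r$ be the $r$-cluster of $p$ that contains $X$. We observe that
\begin{equation}\label{eq:leave}
\text{if $Q$ is not contained in $X_r$, then $N\sd Q$ is not tight for $p$ at any level in $[s,r]$.}
\end{equation}
To see this, let $r'\in[s,r]$. Some edge of $Q$ leaves $X_{r'}$. By~\eqref{eq:closed} it is not in $N$, so it is in $N\sd Q$. Neither its end in $X_{r'}$ nor $v$ is covered by an edge of $N\sd Q$ inside $X_{r'}$. These are two distinct vertices, so $N\sd Q$ is not tight at level $r'$.

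Choose $r$ with $s+2\varepsilon<r<\sigma-2\varepsilon$. By~\eqref{eq:lambda} and~\eqref{eq:leave}, $Q$ is contained in $X_r$. The set $X_r$ is contained in an $(r+2\varepsilon)$-cluster of $q$. Thus, by~\eqref{eq:closed}, both $N$ and $M$ cover all of $X_r-v$, and $Q$ must be a cycle. Now~\eqref{eq:lambda} shows that $N\sd Q$ is tight at level $s$, and~\eqref{eq:leave} shows that $Q$ is contained in $X_s=X$.

An edge of $M$ leaving $X$ would not be in $N$, so it would belong to such a component $Q$. Hence there is no such edge. Since $M$ covers $X-v$, it contains a perfect matching of $X-v$.

$(2)$ By (1), the set $X$ is connected by edges with $w^q(e)\le s-2\kappa$. Suppose that an edge $e=\{u,u'\}$ with $u\in X$ and $u'\notin X$ also satisfies $w^q(e)\le s-2\kappa$. Then
\[
w^p(e)\le s-2\kappa+\kappa+\varepsilon\le s+2\varepsilon<\sigma-4\varepsilon.
\]
By (1), applied to the $(s+2\varepsilon)$-cluster of $p$ that contains $e$, we have $(p-q)(u')=\kappa$. Hence $w^p(e)\le s$, which contradicts the fact that $X$ is an $s$-cluster of $p$.
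\end{proof}

We will apply Lemma~\ref{lem:stable} to an unknown Edmonds potential and the dual solution of a subproblem. The next lemma shows that these two are close.

\begin{lemma}\label{lem:bounded}
Let $\varphi\in[0,\Delta]^V$ be an Edmonds potential with top $\tau$, and let $(y,\Omega,z,N)$ be a $t$-solution.
\begin{itemize}
\setlength{\itemsep}{.5mm}
\item[$(1)$] If $t>\tau$, then $N$ is perfect.
\item[$(2)$] If $t\le\tau+\Delta$, then $y\in[0,3\Delta]^V$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma\coloneqq\min\{t,\tau\}$. For every matching $K$, we have
\begin{equation}\label{eq:three}
g_t(K)=\val_{\varphi,\sigma}(K)+(t-\sigma)|K|+\varphi(V(K)).
\end{equation}

$(1)$ A $\tau$-tight perfect matching maximizes each of the three terms in~\eqref{eq:three}. The second term is strictly smaller for a matching that is not perfect. Since $N$ maximizes $g_t$, it is perfect.

$(2)$ Suppose that $y(v)>0$, so that $N$ covers $v$. Let $M$ be a matching that misses $v$ and is $\sigma$-tight for $\varphi$. Let $Q$ be the component of $M\sd N$ containing $v$, which is a path with end $v$. Since $N\sd Q$ misses $v$, inequality~\eqref{eq:opt} gives
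\[
y(v)\le g_t(N\cap Q)-g_t(M\cap Q).
\]
We expand the right-hand side by~\eqref{eq:three}. The first terms contribute at most $0$, by Lemma~\ref{lem:val}(1) applied to $M\sd Q$. The second terms contribute at most $t-\sigma\le\Delta$, because $|N\cap Q|\le|M\cap Q|+1$. The third terms cancel except at the two ends of $Q$, and so contribute at most $2\Delta$.
\end{proof}

It remains to describe how clusters are shrunk.

\begin{definition}[Shrinking]\label{def:shrink}
Let $\cP$ be a partition of $V$, and let $a\in\ZZ^V$ be a vector of \emph{offsets}. The \emph{shrunk graph} $(H,c)$ has vertex set $\cP$. Its edges are the edges of $G$ that join different classes, with weights $c(e)\coloneqq w^a(e)$. The \emph{lift} of a potential $p'$ of $H$ is the potential $p$ of $G$ defined by $p(v)\coloneqq a(v)+p'(Z)$ for $v\in Z\in\cP$.
\end{definition}

Every edge of $H$ has the same height under $p'$ in $(H,c)$ as under $p$ in $(G,w)$. Suppose that all classes are clusters of $p$. An \emph{extension} of a matching $K'$ of $H$ is obtained by adding an inner matching of $Z-v_Z$ for each class $Z$. Here $v_Z$ is the end in $Z$ of the edge of $K'$ covering $Z$, or any vertex of $Z$ if $K'$ misses $Z$.

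\begin{lemma}\label{lem:shrink}
In Definition~$\ref{def:shrink}$, suppose that every class is a cluster of $p$ at some level below $\tau$.
\begin{itemize}
\setlength{\itemsep}{.5mm}
\item[$(1)$] The $s$-clusters of $p$ that are not contained in a class are exactly the unions of the classes in the non-singleton $s$-clusters of $p'$.
\item[$(2)$] A matching of $H$ that has an extension is $\tau$-tight if and only if this extension is $\tau$-tight.
\item[$(3)$] The potential $p$ is an Edmonds potential with top $\tau$ if and only if $p'$ is one and $Z-v$ has an inner matching for all $v\in Z\in\cP$.
\end{itemize}
\end{lemma}

\begin{proof}
$(1)$ If an edge of height at most $s$ leaves a class $Z$, then $Z$ is a cluster at a level below $s$. Hence $Z$ is connected by edges of height at most $s$. The assertion follows.

$(2)$ Inner matchings of the classes have heights below $\tau$. They supply the required number of edges in every cluster contained in a class. Any other $s$-cluster $Y$ is a union of classes $Z_1,\dots,Z_k$ as in (1). The inner matchings of these classes have heights at most $s$, and they have $\sum_i(|Z_i|-1)/2=\lfloor|Y|/2\rfloor-\lfloor k/2\rfloor$ edges in total. So the tightness condition for $Y$ in $G$ is the same as that for $\{Z_1,\dots,Z_k\}$ in $H$.

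$(3)$ Suppose that $p$ is an Edmonds potential with top $\tau$. By~\eqref{eq:closed}, every class has odd size and all the inner matchings exist. A $\tau$-tight matching of $G$ restricts to an inner matching on each class, so it is an extension of a matching of $H$. The latter is $\tau$-tight by (2). It is perfect if the former is, and it misses $Z$ if the former misses a vertex of $Z$. Thus $p'$ is an Edmonds potential with top $\tau$.

Conversely, extend a $\tau$-tight perfect matching of $H$. For each $v\in Z$, also extend a $\tau$-tight matching missing $Z$, with the choice $v_Z=v$. By (2), these extensions are the matchings required in Definition~\ref{def:pot}.
\end{proof}

\section{A Sweep Algorithm with Blossom Shrinking}\label{sec:alg}
We round $\hat p$ to a nearest integer vector and replace $w$ by $w^{\hat p}$. This changes the weights of all perfect matchings by the same amount, and it translates the set of Edmonds potentials by $-\hat p$. Throughout this section, $w$ denotes the new weights.

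Call a positive integer $\Delta$ \emph{valid} if there is an Edmonds potential in $[0,\Delta]^V$. Since constants may be added to potentials, every integer $\Delta\ge2\eta+2$ is valid.

\subsection{Algorithm Description}
We run the following algorithm for $\Delta=1,2,4,\dots$ until it returns a matching. The round with threshold $t$ looks only at the edges in
\[
E_t\coloneqq\{\,e\in E\mid t-34\Delta\le w(e)<t\,\}.
\]

\begin{algorithm*}[{{\sc Sweep}$[G,w,\Delta]$}]
\begin{description}
\setlength{\itemsep}{0mm}
\item[]
\item[Input:] A graph $G=(V,E)$ having a perfect matching, weights $w\in\ZZ^E$, and a positive integer $\Delta$.
\item[Output:] A minimum-weight perfect matching, or the message ``FAIL''.
\item[Step 1.] Let $\cP$ be the partition of $V$ into singletons, and set $a\leftarrow0$. Let $t$ be the largest multiple of $\Delta$ that is at most $\min_e w(e)$. Below, $(H,c)$ is the shrunk graph for the current $\cP$ and $a$.
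\item[Step 2.] Let $H_t$ be the spanning subgraph of $H$ formed by its edges in $E_t$. Compute a $t$-solution $(y,\Omega,z,N)$ of $(H_t,c)$.
\item[Step 3.] If $N$ is a perfect matching of $H$, expand the stored blossoms to obtain a perfect matching $M$ of $G$, and halt. The output is $M$ if $M$ is $t$-tight for the lift of $y$, and ``FAIL'' otherwise.
\item[Step 4.] For each non-singleton $(t-25\Delta)$-cluster $X$ of $y$ in $(H_t,c)$, do the following.
\begin{itemize}
\setlength{\itemsep}{0mm}
\item Store the members of $\Omega$ contained in $X$, with their cycle edges.
\item For all $v\in Z\in X$, increase $a(v)$ by $y(Z)-\min_{Z'\in X}y(Z')$.
\item Merge the classes in $X$ into a single class.
\end{itemize}
\item[Step 5.] Set $t\leftarrow t+\Delta$. If $t>\max_e w(e)+34\Delta$, halt with ``FAIL''. Otherwise, go to Step~2.
\end{description}
\end{algorithm*}

The algorithm is well defined for every $\Delta$. Each set $X$ in Step~4 is a member of $\Omega$ by Lemma~\ref{lem:dual}. Hence the stored sets form a blossom family of $G$ whose maximal members are the classes of $\cP$. The offsets are nonnegative. They are integers because, by~\eqref{eq:closed} and Lemma~\ref{lem:val}(3), differences of $y$ on $X$ are differences of weights of matchings.

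\subsection{Correctness}
By the test in Step~3 and Lemma~\ref{lem:val}(2), any returned matching has minimum weight. We must show that the algorithm does not fail when $\Delta$ is valid. Fix an Edmonds potential $\varphi\in[0,\Delta]^V$ with top $\tau$.

\begin{lemma}\label{lem:inv}
The following hold whenever Step~$2$ begins.
\begin{itemize}
\setlength{\itemsep}{.5mm}
\item[$(1)$] $t\le\tau+\Delta$.
\item[$(2)$] Every class $Z\in\cP$ is a cluster of $\varphi$ at some level at most $t-20\Delta$, and $\varphi-a$ takes a constant value $\varphi_H(Z)\in[0,\Delta]$ on $Z$.
\item[$(3)$] Every edge $e$ of $H$ satisfies $w(e)\ge t-34\Delta$.
\end{itemize}
Moreover, the algorithm halts in Step~$3$.
\end{lemma}

\begin{proof}
Initially (2) and (3) are clear. An edge $e$ of a $\tau$-tight perfect matching satisfies $w(e)\le w^\varphi(e)\le\tau$, which gives (1).

Suppose that (1)--(3) hold at the beginning of a round. The lift of $\varphi_H$ is $\varphi$, and $t-20\Delta<\tau$. By Lemma~\ref{lem:shrink}(3), $\varphi_H$ is an Edmonds potential of $(H,c)$ with top $\tau$. By (3), each edge of $H$ outside $H_t$ satisfies $c(e)\ge w(e)\ge t$. Thus Step~2 in fact computes a $t$-solution of $(H,c)$, and the clusters of $y$ below level $t$ are the same in $H$ as in $H_t$. Lemma~\ref{lem:bounded}(2) gives $0\le y\le3\Delta$. Since $t-\Delta\le\tau$, we conclude that
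\begin{equation}\label{eq:apply}
\text{Lemma~\ref{lem:stable} applies in $(H,c)$ with $p=y$, $q=\varphi_H$, $\sigma=t-\Delta$, and $\varepsilon=3\Delta$.}
\end{equation}

Suppose that $N$ is not perfect. We verify (1)--(3) for the next threshold $t+\Delta$. Property (1) follows from Lemma~\ref{lem:bounded}(1).

For (2), let $X$ be a cluster in Step~4. Its level $t-25\Delta$ is less than $\sigma-6\varepsilon=t-19\Delta$. By~\eqref{eq:apply},
\begin{equation}\label{eq:same}
\text{$y-\varphi_H$ is constant on $X$, and $X$ is a cluster of $\varphi_H$ at a level at most $t-19\Delta$.}
\end{equation}
By Lemma~\ref{lem:shrink}(1), the new class is a cluster of $\varphi$ at the same level, and $t-19\Delta=(t+\Delta)-20\Delta$. On each $Z\in X$, the new value of $\varphi-a$ is
\[
\varphi_H(Z)-y(Z)+\min_{Z'\in X}y(Z')=\min_{Z'\in X}\varphi_H(Z')\in[0,\Delta].
\]
This does not depend on $Z$, which proves (2).

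For (3), let $e$ be an edge of $H$ that still joins different classes after Step~4. Before that step, its height under $y$ was greater than $t-25\Delta$. At that time $a\le\Delta$ by (2), and $y\le3\Delta$, so this height was at most $w(e)+8\Delta$. Hence $w(e)>t-33\Delta=(t+\Delta)-34\Delta$.

Finally, the new shrunk graph has a perfect matching by Lemma~\ref{lem:shrink}(3), and so it has an edge. By the inequality just proved, the algorithm does not halt in Step~5. As $t$ increases in every round, it eventually halts in Step~3.
\end{proof}

\begin{lemma}\label{lem:success}
If $\Delta$ is valid, then {\sc Sweep}$[G,w,\Delta]$ returns a minimum-weight perfect matching.
\end{lemma}

\begin{proof}
Consider the last round. We first show that $M$ has minimum weight. By~\eqref{eq:opt}, $N$ is a minimum-weight perfect matching of $(H,c)$, so it is $\tau$-tight for $\varphi_H$ by Lemma~\ref{lem:val}(2).

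Now undo the executions of Step~4 in reverse order. Each of them is a shrinking in the sense of Definition~\ref{def:shrink}, under which the old $\varphi_H$ is the lift of the new one. An expansion of a set $X$ is an inner matching for the potential $y$ of that round, by Lemma~\ref{lem:dual}. By~\eqref{eq:same}, it is also an inner matching for the potential $\varphi_H$ of that round. Hence Lemma~\ref{lem:shrink}(2) shows that $\tau$-tightness is preserved at each step. Thus $M$ is $\tau$-tight for $\varphi$, and so it has minimum weight.

It remains to show that $M$ passes the test in Step~3. Let $\tilde y$ be the lift of $y$ in the last round. By Lemma~\ref{lem:val}(2), it suffices to prove that $\tilde y$ is an Edmonds potential with top $t$.

Let $Z$ be a class. It is an $s$-cluster of $\varphi$ for some $s\le t-20\Delta$. On $Z$, the difference $\tilde y-\varphi$ is the constant $\kappa\coloneqq y(Z)-\varphi_H(Z)\le3\Delta$. We claim that $Z$ is an $(s+2\kappa)$-cluster of $\tilde y$. It is certainly connected at that level. Suppose that an edge $e$ leaving $Z$ satisfies
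\[
w^{\tilde y}(e)\le s+2\kappa\le t-14\Delta.
\]
In~\eqref{eq:apply} we have $\sigma-4\varepsilon=t-13\Delta$. So Lemma~\ref{lem:stable}(1) shows that $y-\varphi_H$ equals $\kappa$ at both ends of $e$ in $H$. Then $w^\varphi(e)\le s$, a contradiction. This proves the claim.

Thus every class is a cluster of $\tilde y$ at a level below $t$. Its inner matchings for $\varphi$ are also inner matchings for $\tilde y$. Since $N$ is perfect, $y$ is an Edmonds potential of $(H,c)$ with top $t$. Lemma~\ref{lem:shrink}(3) completes the proof.
\end{proof}

\subsection{Computational Time Analysis}
The bounds in this subsection hold whether or not $\Delta$ is valid.

\begin{proof}[Proof of Theorem~$\ref{thm:red}$]
$(1)$ A pass is one execution of {\sc Sweep}. By Lemma~\ref{lem:success}, every value of $\Delta$ that we try is less than $4\eta+4$. Hence there are $\mathrm{O}(\log(\eta+2))$ passes.

Within a pass, each edge belongs to $E_t$ for at most $34$ thresholds $t$. So the subproblems have at most $34m$ edges in total. Their weights satisfy $t-c(e)\le t-w(e)\le34\Delta$, and edges of nonpositive weight are ignored.

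We sort the edges by $w$ once. A round with $E_t=\emptyset$ changes nothing, so we jump over all such rounds. The partition $\cP$ is kept in a disjoint-set forest with union by size. A number is stored at each node so that $a(v)$ is the sum along the path from $v$ to its root. Finding a class, evaluating $a(v)$, adding a constant to $a$ on a class, and merging two classes then take $\mathrm{O}(\log n)$ time each. Isolated vertices of $H_t$ are never touched, and we test whether $N$ is perfect by comparing $2|N|$ with $|\cP|$. Thus a round takes $\mathrm{O}(|E_t|\log n)$ time apart from its subproblem.

The final expansion takes $\mathrm{O}(n)$ time. To test $t$-tightness, we insert the edges into another disjoint-set forest in order of height, while maintaining the sum of $\lfloor|X|/2\rfloor$ over the components $X$. After each distinct height below $t$, we compare this sum with the number of edges of $M$ inserted so far. We also check that no edge of $M$ is higher than $t$. This takes $\mathrm{O}(m\log n)$ time.

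$(2)$ We use the standard doubling construction. Let $w$ be the negative of the given weights. Take two copies of $(G,w)$, and join the two copies of each vertex by an edge of weight $0$. A minimum-weight perfect matching of this graph restricts to a maximum-weight matching on each copy.

Let $(y,\Omega,z,N)$ be a $0$-solution of $(G,w)$. Equality in~\eqref{eq:dual} on $N$ gives $0\le y\le W$. The two copies of $(y,\Omega,z)$ form a blossom dual of the doubled graph with top $0$, because the new edge at $v$ has height $2y(v)\ge0$. The two copies of $N$, together with the new edges at the missed vertices, form a fitting perfect matching. By Lemma~\ref{lem:dual}, the prediction $\hat p=0$ has error at most $W$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Solve the subproblems by Lemma~\ref{lem:small}. A pass then takes $\mathrm{O}(\Delta\,(T(n,m)+m\log n))$ time, and the values of $\Delta$ sum to $\mathrm{O}(\eta+1)$.

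The deterministic bound follows from $T(n,m)=\mathrm{O}(m\sqrt n)$~\cite{MV}. For the other bound we use the algorithm of~\cite{OpenAI}. On a simple graph, it runs in $(n+m)^{1+o(1)}$ time and returns a maximum matching with probability at least $2/3$. We delete parallel copies of edges before each call, check the answer by searching for an augmenting path, and repeat the call if necessary.
\end{proof}

\section{Exact Distances from Approximate Ones}\label{sec:sssp}
A graph is \emph{factor-critical} if $G-v$ has a perfect matching for every vertex $v$. Such a graph is connected. For a factor-critical graph, define $f(v)\coloneqq\mu(V-v)$. It is known that these values can serve as vertex duals (see~\cite{Gabow,CGS}). We give a short proof in our terms.

\begin{lemma}\label{lem:canonical}
If $G$ is factor-critical, then $f$ is $\sigma$-critical for every $\sigma\in\RR$.
\end{lemma}

\begin{proof}
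Let $(y,\Omega,z,N)$ be a $t$-solution, where the integer $t$ is so large that $N$ misses only one vertex. Applying~\eqref{eq:opt} to a minimum-weight perfect matching of $G-v$ gives $0\le y(v)\le f(v)-w(N)$, which is bounded independently of $t$. So, for sufficiently large $t$, the set $V$ is a cluster of $y$ at a level below $t$.

By~\eqref{eq:closed} and Lemma~\ref{lem:val}(3), $y-f$ is constant. A $t$-tight matching that misses $v$ covers $V-v$, so it is tight at all levels. Hence $y$, and therefore $f$, is $\sigma$-critical for every $\sigma$.
\end{proof}

\begin{lemma}\label{lem:exact}
Given a factor-critical graph with integer weights, an integer $\eta\ge0$, and $\hat f\in\ZZ^V$ with $\|\hat f-f\|_\infty\le\eta$, one can compute $f$ by one execution of {\sc Sweep} with $\Delta=2\eta+1$, on a graph with one additional vertex and one additional edge.
\end{lemma}

\begin{proof}
We may assume that $G$ has an edge. Let $w'\coloneqq w^{\hat f}$. Choose any vertex $b$, and join it to a new vertex $b'$ by an edge $e_0$ with $w'(e_0)\coloneqq\max_{e\in E}w'(e)+34\Delta$. Define $\varphi(v)\coloneqq f(v)-\hat f(v)+\eta$ for $v\in V$, and $\varphi(b')\coloneqq0$. All these values lie in $[0,\Delta]$.

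Let $\tau$ be the height of $e_0$ with respect to $w'$ and $\varphi$. By Lemma~\ref{lem:canonical}, $\varphi$ is $\tau$-critical. As $V$ is a cluster at a level below $\tau$, adding $e_0$ to a $\tau$-tight matching that misses $b$ gives a $\tau$-tight perfect matching. Thus $\Delta$ is valid for $w'$.

Run {\sc Sweep} with the weights $w'$, and let $M$ be its output. In the last round we have $e_0\in E_{t'}$ for some threshold $t'\le t$, since $e_0\in M$. Hence $w'(e)<t-34\Delta$ for all $e\in E$. By Lemma~\ref{lem:inv}(3), no edge of $G$ remains in $H$, so $V$ lies in a single class. By Lemma~\ref{lem:inv}(2), $f-\hat f-a$ is constant on $V$. This constant is determined by $f(b)=w(M\setminus\{e_0\})$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:sssp}$]
We may assume that $G$ has an edge. For $S\subseteq V$, an \emph{$S$-join} is an edge set whose odd-degree vertices are exactly those of $S$. Let $J$ be the set of negative edges, and let $U$ be the symmetric difference of $\{v_0\}$ and the set of odd-degree vertices of $J$.

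Since $w$ is conservative, the distance from $v_0$ to $v$ is the minimum weight of a $(\{v_0\}\sd\{v\})$-join. Every edge set $K$ satisfies $w(K)=w(J)+\sum_{e\in K\sd J}|w(e)|$. Therefore this distance equals $w(J)+j(v)$, where $j(v)$ is the minimum weight of a $(U\sd\{v\})$-join with respect to $|w|$.

We now adapt the standard reduction from joins to matchings~\cite[Chapter~29]{Schrijver} so that it produces a sparse factor-critical graph $F$. Replace each vertex $u$ by a \emph{row} of $6\deg(u)$ nodes, with one more node if $u\in U$. Join two nodes of a row by an edge of weight $0$ if their positions differ by at most $3$. The nodes at positions $3,6,\dots,6\deg(u)$ are \emph{ports}, and we reserve two of them for each edge at $u$. For each edge $e$ of $G$, join its reserved ports in the two rows by two disjoint \emph{links} of weight $|w(e)|$. The graph $F$ has size $\mathrm{O}(m)$.

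We claim that, for every node $x$ in the row of $v$, the minimum weight of a perfect matching of $F-x$ is $j(v)$. Given such a matching, the edges of $G$ with exactly one link in it form a $(U\sd\{v\})$-join of no greater weight.

Conversely, take a minimum $(U\sd\{v\})$-join. For each of its edges, choose a link that avoids $x$. After deleting $x$ and the ends of the chosen links, every row has an even number of nodes left. No three consecutive nodes have been deleted, since at most one of three consecutive nodes is a port. Hence the remaining nodes of each row can be paired in order by edges of weight $0$. This proves the claim.

Thus $F$ is factor-critical. Subtracting $w(J)$ from the given estimates yields estimates of its values $f(x)$ with error at most $\eta$. Lemma~\ref{lem:exact} computes these values exactly, and the time bound follows as in the proof of Theorem~\ref{thm:main}.
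\end{proof}

\begin{remark}
Lemma~\ref{lem:exact} also gives a scaling scheme that passes only $n+1$ numbers, and no blossoms, from one scale to the next. Given a graph with a perfect matching and weights in $\{0,\dots,W\}$, add a vertex $b$ joined to all others by edges of weight $0$. The resulting graph is factor-critical. When the next bit of the weights is revealed, twice the old vector $f$ is within $n/2$ of the new one. Hence minimum-weight perfect matching reduces to $\mathrm{O}(\log(W+2))$ passes, each solving maximum-weight matching problems with weights $\mathrm{O}(n)$ and $\mathrm{O}(m)$ edges in total.
\end{remark}

\end{document}
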